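# Parallel Longest Increasing Subsequence in $O(n\sqrt{\log k})$ Work and Polylogarithmic Span

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how much work a parallel algorithm needs to find a longest increasing subsequence (LIS) of $n$ keys when the LIS has length $k$. Gu, Men, Shen, Sun and Wan achieve $O(n\log k)$ work with $O(k\log n)$ span. With polylogarithmic span, the best published work bound is $O(n\log^2 n)$.

We give a deterministic algorithm for keys in $\{1,\dots,n\}$ with $O(n+n\log k/\sqrt{\log n})$ work, $O(\log^4 n)$ span and $O(n)$ space. The work is $O(n\sqrt{\log k})$ on every input. It is linear for $k\le 2^{O(\sqrt{\log n})}$, where it improves even the $O(n\log\log k)$ sequential bound. The algorithm rests on a structural lemma: Tiskin's range-LIS matrices are sparse on a coarse grid. We show that such matrices can be multiplied in parallel with sublinear work.

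## 1 Introduction

This paper concerns the work needed to find a longest increasing subsequence in polylogarithmic span. For integer keys, and in particular for permutations, we show that this work is **below $n\log k$**, and that it is **linear** over a wide range of $k$.

An LIS of $A_{1..n}$ is a strictly increasing subsequence of maximum length. We write $k$ for this length. It is the largest value of the recurrence

$$dp[i]=1+\max\big(\{0\}\cup\{dp[j]: j<i,\ A_j<A_i\}\big).\tag{1}$$

Sequentially, binary search evaluates (1) in $O(n\log k)$ time [9]. For permutations, Crochemore and Porat [8] achieve $O(n\log\log k)$.

There are two main parallel approaches. Gu et al. [11] evaluate (1) in $k$ rounds, with $O(n\log k)$ work, $O(k\log n)$ span and $O(n)$ space. Cao, Huang and Su [6] parallelize Tiskin's divide-and-conquer algorithm [18, 19] in $O(\log^4 n)$ EREW time. Their work is $O(n\log^2 n\log\log n)$, or $O(n\log^2 n)$ with randomization.

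Tiskin's algorithm has $\log n$ levels of matrix products, so even a linear-work product would only bring it down to $O(n\log n)$. We perform each product in *sublinear* work and obtain the following.

**Theorem 1.1 (LIS).** *Let $A$ be a sequence of $n$ integers from $\{1,\dots,n\}$ with LIS length $k$. An LIS of $A$ can be computed deterministically with*

$$O\!\left(n+\frac{n\log k}{\sqrt{\log n}}\right)$$

*work, $O(\log^4 n)$ span and $O(n)$ space. On a CREW PRAM the time is $O(\log^3 n)$ with the same work.*

The work is always $O(n\sqrt{\log k})$, and it is the optimal $O(n)$ for $k\le 2^{O(\sqrt{\log n})}$. It is smaller than the sequential bound of [8] when $k\to\infty$ and $\log k=o(\sqrt{\log n}\,\log\log n)$. For general keys, sorting becomes the bottleneck.

**Corollary 1.2 (General keys).** *If keys can only be compared, an LIS can be computed deterministically with $O(n\log k)$ work, $O(\min\{k,\log^3 n\}\log n)$ span and $O(n)$ space.*

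The core of the algorithm is the next theorem. A wavelet tree records the $n\log n$ bits produced by repeatedly splitting a permutation at its median value.

**Theorem 1.3 (LIS from a wavelet tree).** *Given the wavelet tree of a permutation of size $n$, an LIS and the range-LIS matrix can be computed with $n(\log\log n)^{O(1)}$ work, $O(\log^3 n)$ CREW time and $O(n)$ space.*

The range-LIS matrix determines the LIS length of every contiguous window. We therefore obtain it in $O(n\sqrt{\log n})$ work, compared with Tiskin's $O(n\log^2 n)$.

We use three techniques:

- A range-LIS matrix occupies few cells of a coarse grid, so it fits in $O(\log\log n)$ bits per row (Sec. 3).
- When $k$ is small, solving small subproblems lets us discard almost all of the input (Sec. 4).
- A product of two such matrices splits into many tiny products, which we pack into words, and two products of short run-length descriptions (Sec. 5).

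The bound one would most like is $O(n\log\log k)$ work with polylogarithmic span for every $k$. Theorem 1.1 attains it for $\log k=O(\sqrt{\log n}\,\log\log n)$; **we do not prove it for larger $k$**. Our algorithm returns one LIS, not all values $dp[i]$. Its constants are very large, and our claims are asymptotic only.

## 2 Preliminaries

**Notation and Computational Model.** We write $[N]=\{1,\dots,N\}$ and $(i,j]=\{i+1,\dots,j\}$. In cost bounds, $\log k$ means $\log_2(k+1)$. Words have $\Theta(\log n)$ bits and support arithmetic, shifts and Boolean operations. Space is counted in words.

We describe CREW PRAM algorithms by their work and *time*. Running each step as a parallel loop gives a binary-forking algorithm with the same work, whose span is $O(\log n)$ times the time.

We use prefix sums and Cole's sort [7], which takes $O(m\log m)$ work and $O(\log m)$ time. We also use *dominance sums* on $m$ weighted points. Sort by one coordinate, then sort and prefix-sum every dyadic range by the other. This takes $O(m\log^2 m)$ work, $O(\log m)$ time and $O(m\log m)$ space. The weight of a quadrant is then found in $O(\log^2m)$ work and $O(\log m)$ time.

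We assume that $n$ is a large power of two, appending copies of the smallest key if necessary. Let $\lambda$ be the least power of two that is at least $\log_2 n$. For a sufficiently large constant $c$, put

$$\tau=\lceil\sqrt\lambda\,\rceil,\qquad t=\lambda^5,\qquad b=t^4,\qquad \eta=(\log\lambda)^c/\lambda .$$

**Points and Chains.** Sorting the keys, with ties broken by decreasing position, turns the input into a permutation with the same increasing subsequences. We view it as a set of points (position, value). A *chain* is a sequence of points that increases strictly in both coordinates. Points from distinct cells on one diagonal of a grid form a chain, which gives the following.

**Fact 2.1.** *If a point set has no chain longer than $K$, it meets at most $K(r+r')$ cells of any $r\times r'$ grid.*

**Demazure Products.** A *partial permutation* of order $N$ is a set $P\subseteq[N]^2$ of *entries*, no two in one row or column. For $0\le i,j\le N$ let

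$$P^\Sigma(i,j)=|\{(p,q)\in P: p>i,\ q\le j\}|.$$

Tiskin [18, 19] showed that for any $P$ and $Q$ there is a unique partial permutation $P\star Q$ with

$$(P\star Q)^\Sigma(i,j)=\min_{0\le x\le N}\big(P^\Sigma(i,x)+Q^\Sigma(x,j)\big).\tag{2}$$

This product is associative, and the product of two permutations is a permutation.

Let $\sigma_i$ be the transposition of $i$ and $i+1$. By (2), $\sigma_i\star u$ is the permutation $u$ with rows $i,i+1$ exchanged if $u(i)<u(i+1)$, and is $u$ otherwise. Likewise, $u\star\sigma_j$ acts on columns. We use two standard consequences:

- A permutation of an interval is a $\star$-product of transpositions $\sigma_i$ within that interval.
- If no pair is reversed in both steps of the composition "first $u$, then $v$", this composition equals $u\star v$.

A *run* is a set of entries $\{(p+a,q+a):0\le a<h\}$ (increasing) or $\{(p+a,q-a):0\le a<h\}$ (decreasing). It is stored in $O(1)$ words. If rows $i,i+1$ and columns $x,x+1$ hold two entries of a run of $u$, then

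$$\sigma_i\star u=u\star\sigma_x.\tag{3}$$

Partial permutations reduce to permutations by *padding*. Let $\hat P$ be the permutation of $[2N]$ that exchanges $N+p$ and $q$ for every $(p,q)\in P$ and fixes all other indices. Take the direct sums $u=\mathrm{id}_N\oplus\hat P$ and $v=\hat Q\oplus\mathrm{id}_N$. For $i\ge 2N$ and $j\le N$, the minimum defining $(u\star v)^\Sigma(i,j)$ is attained at some $x\in[N,2N]$. Hence $P\star Q$ is the part of $u\star v$ in the last $N$ rows and first $N$ columns.

**Range-LIS Matrices.** Let $X$ be a set of points with distinct values and distinct positions in $[N]$. Let $f_X(i,j)$ be the length of its longest chain with positions in $(i,j]$. Its *range-LIS matrix* [18] is the partial permutation $P_X$ with

$$P_X^\Sigma(i,j)=j-i-f_X(i,j)\ \text{ for } i\le j,\qquad P_X^\Sigma(i,j)=0\ \text{ for } i\ge j.\tag{4}$$

It exists by induction. A single point at position $a$ gives the identity without $(a,a)$. If all values of $X$ are below those of $Y$, then

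$$f_{X\cup Y}(i,j)=\max_{i\le x\le j}\big(f_X(i,x)+f_Y(x,j)\big),$$

so $P_{X\cup Y}=P_X\star P_Y$. Entries of $P_X$ satisfy $p\le q$, and we call them *arcs*.

Suppose the positions are moved by an increasing map $\iota$ into a larger range. By (4), each arc $(p,q)$ becomes $(\iota(p),\iota(q))$, and an arc $(a,a)$ appears for every $a$ outside the image of $\iota$. We call this *inflation*.

**Wavelet Trees.** The wavelet tree of a permutation has a node $\nu$ for each dyadic range of values. For each of its points, in order of position, the node stores a bit telling which child receives the point. With one prefix count per word and a lookup table, an index is translated from a node to a child in $O(1)$ time. We write $P_\nu$ for the range-LIS matrix of the node's points, with positions renumbered consecutively.

**Packed Strings and Block Routines.** A *block* is an interval $(ab,(a+1)b]$, and a *cell* is a product of two blocks. Offsets within a block have $O(\log\lambda)$ bits, and we pack many into each word. By prefix sums, $s$ substrings with $L$ bits in total can be concatenated in $O(s+L/\lambda)$ work and $O(\lambda)$ time. This also lets us read or write $s$ short fields in $O(s)$ work.

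A *block routine* is a CREW algorithm on $O(\log b)$-bit words, with $O(b)$ words of input and output, that uses $b\,(\log b)^{O(1)}$ work and space and $(\log b)^{O(1)}$ time. If it returns a list and its length, we unpack only the listed items.

**Lemma 2.2.** *A fixed block routine can be run on $g\ge\lambda$ packed inputs in $O(\eta bg)$ work and space and $O(\lambda)$ time.*

*Proof.* Convert the routine into a Boolean circuit in the usual way. In each step, every processor applies a fixed circuit of size $(\log b)^{O(1)}$ to its registers. Memory requests are served by sorting them together with the memory contents in Batcher's network [3], copying values by a segmented scan, and sorting back. The circuit has size $b(\log b)^{O(1)}$ and depth $(\log b)^{O(1)}$, and its wiring is computed directly from gate indices.

Now use bit slicing [4]. Take the inputs in groups of $\lambda$, and transpose each group so that one word holds the same bit of all $\lambda$ inputs. A $\lambda\times\lambda$ bit matrix is transposed in $O(\lambda\log\lambda)$ work and $O(\log\lambda)$ time. Evaluate each gate with one word operation, and transpose back. ∎

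We always process all nodes of a tree level together, so $g=\Theta(n/b)\ge\lambda$. Costs stated for one node are its share of such a batch.

## 3 Longest Increasing Subsequence

We first prove the structural lemma. We then prove Theorem 1.3, assuming the multiplication algorithms of Sec. 5.

### 3.1 Range-LIS Matrices Are Sparse

**Definition 3.1 (Sparse).** A partial permutation of order $N$ is *sparse* if its nonempty cells can be divided into $O(N\lambda t/b)$ *regular* cells and a set of *exceptional* cells that hold $O(N\lambda/t)$ entries in total.

The constants are absolute, and the division is used only in the analysis. A sparse matrix has $O(N\lambda/t)=O(N/\lambda^4)$ nonempty cells.

**Lemma 3.2.** *If $N$ is a power of two with $b\le N\le n$, every range-LIS matrix of order $N$ is sparse.*

*Proof.* Write $f=f_X$. Arcs with both ends in one block occupy at most $N/b$ cells. Assign every other arc $(p,q)$ to the smallest dyadic interval $D$ containing both ends. If $D$ has length $\ell$ and midpoint $m$, then $\ell\ge2b$ and $p\le m<q$. Call the arc *low* if $f(p,q)<\ell/t$, and *high* otherwise.

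Let $(p,q)$ be the low arc of $D$ with the smallest $p$. By (4), exactly $m-p-f(p,m)$ rows of $(p,m]$ hold arcs that end at or before $m$. The other low arcs of $D$ start in the remaining $f(p,m)\le f(p,q)<\ell/t$ rows. So $D$ has at most $\ell/t$ low arcs.

Next, let $(p,q)$ and $(p',q')$ be arcs of $D$ with $p<p'$ and $q<q'$. By (4), the quantity

$$f(p,q)+f(p',q')-f(p,q')-f(p',q)$$

counts the arcs in $(p,p']\times(q,q']$, so it is positive. Suppose that a longest chain in $(p,q]$ and a longest chain in $(p',q']$ shared a point. Exchanging their tails there would give chains in $(p,q']$ and $(p',q]$ with the same total length, a contradiction.

An increasing sequence of high arcs of $D$ therefore yields pairwise disjoint chains, each with at least $\ell/t$ points and with positions in $D$. Such a sequence has at most $t$ arcs. By Fact 2.1, the high arcs of $D$ occupy at most $t\ell/b$ cells.

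There are at most $\lambda$ dyadic lengths. In total, at most $N\lambda/t$ arcs are low, and all other arcs occupy at most $N/b+N\lambda t/b$ cells. Declare those cells regular. ∎

The *packed form* of a matrix has two parts. The first is the list of its nonempty cells and their sizes, in row-major order. The second is a packed string with the offsets of its entries, grouped by cell in the same order. For a sparse matrix this takes $O(N\log\log n)$ bits.

The *row slice* of a block is the set of entries in its rows. We pass it to a block routine as the sizes of its cells, in order, followed by the offsets. This determines the relative order of the entries without using block numbers. *Column slices* are obtained by sorting the cell list and concatenating substrings.

### 3.2 LIS from a Wavelet Tree

The next two statements are proved in Sec. 5.

**Lemma 3.3 (Run-length product).** *If permutations $u,v$ are given as $s$ runs in total, then $u\star v$ consists of $O(s)$ runs. They can be computed in $O(s\log^3s)$ work, $O(\log^2s)$ time and $O(s\log s)$ space.*

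**Theorem 3.4 (Packed operations).** *Let $N$ be a power of two with $2b\le N\le n$. In packed form, each of the following takes $O(\eta N)$ work and space and $O(\lambda^2)$ time:*

1. *multiplying two sparse partial permutations of order $N$;*
2. *inflating a range-LIS matrix from order $N/2$ to order $N$, given the image of $\iota$ as a packed bit vector.*

Algorithm 1 is Tiskin's recursion followed by the usual traceback. Calling Build on the root and then Trace on its whole window returns an LIS, by (2) and (4).

```
Algorithm 1: LIS from a wavelet tree

Build(ν):                          // computes P_ν
  if ν is a leaf: compute P_ν directly
  else:
    in parallel: Build(lower child), Build(upper child)
    L_ν, U_ν ← the children's matrices, inflated to the positions of ν
    P_ν ← L_ν ⋆ U_ν

Trace(ν, i, j):                    // reports a longest chain in (i, j]
  if ν is a leaf: solve directly
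  else:
    x ← an index in [i, j] minimizing F(x) = L_ν^Σ(i, x) + U_ν^Σ(x, j)
    in parallel, translating the indices to the children:
      Trace(lower child, i, x), Trace(upper child, x, j)
```

The *plain algorithm* is Algorithm 1 without packing. Its leaves are single points, and it multiplies by padding and Lemma 3.3, with each entry as its own run. On $m$ points it takes $O(m\log^4m)$ work, $O(\log^3m)$ time and $O(m\log m)$ space.

*Proof of Theorem 1.3.* Take the nodes with $b$ points as leaves. A block routine recovers a leaf's permutation from the $b\log_2 b$ wavelet bits below it and runs the plain algorithm. All matrices are sparse by Lemma 3.2. By Theorem 3.4, each level of Build takes $O(\eta n)$ work and $O(\lambda^2)$ time.

For Trace, we have

$$F(x)-F(x-1)=[\,L_\nu\text{ has an arc }(p,x)\text{ with }p>i\,]-[\,U_\nu\text{ has an arc }(x,q)\text{ with }q\le j\,].$$

For each block of indices $x$, a block routine receives the column slice of $L_\nu$, the row slice of $U_\nu$, and the offsets of $i$ and $j$. For each cell it is also told whether the cell's other block comes before, equals, or comes after the block of $i$ (respectively $j$). It returns the sum of these differences and the value and location of their minimum prefix sum.

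Prefix sums over the blocks then give a minimizer of $F$. Since $F$ is nonincreasing up to $i$ and nondecreasing from $j$ on, we may clamp the minimizer to $[i,j]$. A level of Trace thus costs no more than a level of Build. Summing over at most $\lambda$ levels gives the work and time bounds.

To save space, store only every $\tau$-th level. When a sweep through the levels enters the stretch between two stored levels, recompute that stretch. A sweep then costs one more run of Build, and the space is $O(n+(\lambda/\tau+\tau)\eta n)=O(n)$. ∎

## 4 Output-Sensitive Longest Increasing Subsequence

Building the full wavelet tree costs $O(n\sqrt{\log n})$. To make the cost depend on $k$, we use only wavelet trees of small subproblems, and extract from them a small subset of the input that still contains an LIS.

Fix a guess $K\ge2^\tau$, a power of two, and let $B=K^{12}<n$. Since $n$ is large, $K\ge b^2$. Cut the positions of the input permutation into *vertical strips* and its values into *horizontal strips*, each with $B$ points. A *tile* is the intersection of a vertical and a horizontal strip.

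We rank-reduce each strip to a permutation of $[B]$, first exchanging the two coordinates if the strip is horizontal. A tile is then a range of values in each of its two strips. We run Build on all strips. The LIS length of a strip is $B$ minus the number of arcs at its root.

The guess *fails* if some strip has a chain longer than $K$, or if more than $2Kn/B$ tiles are nonempty. By Fact 2.1, neither happens if $k\le K$. In Secs. 4.1 and 4.2 we assume that the guess has not failed.

### 4.1 Rectangle Queries

For a range $V$ of values in a strip, let $e_V(i,r)$ be the least $j\ge i$ such that $(i,j]\times V$ contains a chain of length $r$. It is $\infty$ if there is no such $j$.

**Lemma 4.1.** *Given a strip, $V$, $i$ and $j$, we can compute $e_V(i,r)$ for all $r\le K$, and a longest chain in $(i,j]\times V$, with $O(K^5)$ work. A batch of such queries takes $O(\lambda^3)$ time and three sweeps through the levels.*

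*Proof.* First let $V$ be a node $\nu$. We can find the LIS length of a window of $\nu$ in $O(K)$ work and $O(\lambda)$ time as follows. If $|\nu|<b$, use the plain algorithm. Otherwise translate the window down the wavelet tree and evaluate (4). The cells lying entirely in the quadrant contribute a dominance sum, and the other entries are found by scanning one row slice and one column slice. Preparing the dominance sums fits in the budget of a level. Binary search now gives $e_\nu(i,r)$ in $O(K^2)$ work and $O(\lambda^2)$ time.

If $V$ consists of $V_1$ followed by $V_2$, then

$$e_V(i,r)=\min_{0\le r'\le r}e_{V_2}\big(e_{V_1}(i,r'),\,r-r'\big).\tag{5}$$

A general $V$ is a concatenation of $O(\lambda)$ nodes whose sizes first increase and then decrease. We append them one at a time by (5), in one upward and one downward sweep, with $O(K^2)$ evaluations of $e_\nu$ per node.

To report a chain, take the largest $r$ with $e_V(i,r)\le j$ and trace back the minimizers. This gives each node a starting position and a required length. In another downward sweep, split each positive requirement between the two children by (5). The requirements on a level sum to at most $K$, so a level takes $O(K)$ evaluations. ∎

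### 4.2 A Small Set Containing an LIS

Write $x(g)$ and $y(g)$ for the position and value of a point $g$. A nonempty tile $C=(x_0,x_1]\times(y_0,y_1]$ has at most $2K+2$ *portals*:

- the corners $(x_0,y_0)$ and $(x_1,y_1)$;
- for each feasible length $r$, the *top portal* $(x,y_1)$, where $x$ is the least position at which a chain of length $r$ in $C$ ends;
- symmetrically, for each $r$, a *right portal* $(x_1,y)$.

A portal belongs to both strips of its tile. The top and right portals are found with two queries per tile.

**Lemma 4.2.** *For every nonempty chain $g_1,\dots,g_r$ in $C$, there is a top portal $(x',y_1)$ with $x'\le x(g_r)$ such that $C$ contains a chain of length $r$ with positions at most $x'$ and values at least $y(g_1)$.*

*Proof.* Let $L\ge r$ be the length of the longest chain in $C$ with positions at most $x(g_r)$. Let $h_1,\dots,h_L$ be such a chain that ends as early as possible, and put $x'=x(h_L)$. If $x'=x(g_r)$, we are done.

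Otherwise, take the largest $a<r$ such that $x(h_{L-a'})<x(g_{r-a'})$ for all $0\le a'\le a$. Then $y(h_{L-a})>y(g_{r-a})$, since otherwise $h_1,\dots,h_{L-a},g_{r-a},\dots,g_r$ would be a chain of length $L+1$. If $a<r-1$, maximality gives $x(g_{r-a-1})\le x(h_{L-a-1})<x(h_{L-a})$. So $g_1,\dots,g_{r-a-1},h_{L-a},\dots,h_L$ is the required chain. ∎

Call a strip *heavy* if it has more than $K^2$ nonempty tiles. The *kernel* contains all points of the heavy strips. For every other strip, and every pair of its portals $(x,y)\le(x',y')$, it also contains one longest chain in $(x,x']\times(y,y']$.

**Lemma 4.3.** *The kernel has $O(n/K)$ points and contains a chain of length $k$. The queries that produce it take $O(n/K)$ work.*

*Proof.* There are at most $4n/(KB)$ heavy strips, with at most $4n/K$ points. Every other strip has $O(K^3)$ portals, hence $O(K^6)$ queries, which cost $O(K^{11})=O(B/K)$ work. The queries that find the portals cost $O(K^6n/B)$ in total. This gives both bounds.

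Take a longest chain of the input, and list the tiles that contain its points. A step from one tile to the next is *horizontal* or *vertical* if the two tiles share a strip of that type, and *diagonal* otherwise. The diagonal steps cut the list into stretches. Mark the lower-left corner of the first tile and the upper-right corner of the last tile of every stretch.

If a tile is entered horizontally and left vertically, replace its part of the chain by Lemma 4.2, and mark the resulting top portal. Treat tiles entered vertically and left horizontally symmetrically.

These replacements are compatible. Across a vertical step, the earlier tile's last position does not increase and the later tile's first position does not decrease, and any mark placed in the earlier tile lies between them. Horizontal steps are symmetric. We obtain a chain of length $k$ that interleaves with the marks in increasing order.

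Between two consecutive marks of a stretch, all steps have the same type. Both marks are therefore portals of one strip, and the piece of the chain between them lies in the rectangle they span. If that strip is heavy, the piece is in the kernel. Otherwise the kernel has a chain at least as long in the same rectangle. Concatenating these pieces gives a chain of length $k$. ∎

### 4.3 Putting the Pieces Together

We need the following sorting tools, proved in Appendix A.

**Lemma 4.4.** *The following take linear space.*

1. *For $m\ge2^\tau$, we can stably sort $m$ words by $h$-bit keys in $O(m\lceil h/\tau\rceil)$ work and $O(\lambda(h+\tau))$ time. For $m$ a power of two, we can build the wavelet tree of a permutation of $[m]$ within the same bounds, with $h=\log m$.*
2. *For $K$ as above, we can stably sort $n$ keys from $[n]$, or correctly report that their LIS is longer than $K$, in $O(n\log K/\tau)$ work and $O(\lambda\log K)$ time.*
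3. *For a power of two $K\ge\lambda$, we can sort $n$ comparable keys, or correctly report that their LIS is longer than $K$, in $O(n\log K)$ work and $O(\lambda^2)$ time.*

*Proof of Theorem 1.1.* Start with $K=2^\tau$, and square $K$ after every failure. If $K^{12}\ge n$, sort the input, build its wavelet tree, and apply Theorem 1.3. This takes $O(n\sqrt\lambda)=O(n\log K/\tau)$ work. Otherwise we proceed in three steps.

**Step 1. Sorting.** Convert the input to a permutation by Lemma 4.4(2). To rank-reduce the vertical strips, list the points by value and stably sort them by the number of their vertical strip. This sequence of strip numbers has LIS length at most $k$, so Lemma 4.4(2) applies again. Horizontal strips are symmetric. Any report of a long LIS counts as a failure.

**Step 2. Building the strips.** Construct the wavelet trees of all strips, run Build, and test for failure. The work is $O(n\log B/\tau+\eta n\log B)=O(n\log K/\tau)$, and the time is $O(\lambda^2\log K)$.

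**Step 3. Solving the kernel.** Compute the kernel with a constant number of sweeps, and run the plain algorithm on it. Apart from the sweeps, this takes $O(\lambda^4n/K)=O(n)$ work and space. The time is $O(\lambda^3)$.

A guess $K\ge k$ never fails, so the last guess has $\log K=O(\tau+\log k)$. The costs of the guesses are bounded by geometric series, and Step 3 runs at most once. The total work is $O(n+n\log k/\tau)$ and the total time is $O(\lambda^3)$. The span is therefore $O(\lambda^4)$. ∎

*Proof of Corollary 1.2.* Run the algorithm of [11] for at most $\lambda^3$ rounds. After linear preprocessing, its round $r$ removes the $m_r$ keys with $dp=r$, using $O(m_r\log(1+n/m_r))$ work and $O(\log n)$ span. By concavity, the total work is $O(n\log\min\{k,\lambda^3\})$. If it finishes, it returns an LIS.

Otherwise $k>\lambda^3$. Apply Lemma 4.4(3) with $K=\lambda,\lambda^2,\lambda^4,\dots$ until it succeeds, for $O(n\log k)$ total work and $O(\lambda^2\log\lambda)$ time. Then apply Theorem 1.1 to the resulting permutation. ∎

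## 5 Parallel Products of Compressed Permutations

It remains to prove Lemma 3.3 and Theorem 3.4.

### 5.1 Run-Length Products

We use one result of Gawrychowski, Gorbachev and Kociumaka [10, Theorem 1.1]. A matrix $H$ is *Monge* if all the differences

$$H_{i,j+1}+H_{i+1,j}-H_{i,j}-H_{i+1,j+1}$$

are nonnegative, and its *core size* is the number of nonzero differences. Their theorem states that the core size of a min-plus product of two Monge matrices is at most twice the sum of their core sizes.

If $P^\Sigma$ is restricted to the lines of a grid, it is Monge. Its core size is then the number of grid rectangles that contain entries of $P$.

*Proof of Lemma 3.3.* The *middle axis* indexes the columns of $u$ and the rows of $v$. Cut it at the ends of all runs. This gives at most $s$ intervals, called *cables*, on each of which both $u$ and $v$ consist of one run. Let $w=u\star v$.

**Bounding the number of runs.** Let $x$ and $x+1$ lie in one cable. Let $\{i,i+1\}$ be their preimage under $u$, and $\{j,j+1\}$ their image under $v$. Applying (3) twice gives $\sigma_i\star w=w\star\sigma_j$.

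If both sides equal $w$, then $w(i)>w(i+1)$ and $w^{-1}(j)>w^{-1}(j+1)$. Otherwise, exchanging the two rows of $w$ has the same effect as exchanging its two columns, so $w(i)=j$ and $w(i+1)=j+1$. In this case we call $x$ *rigid*. This requires both runs to be increasing, since a decreasing run absorbs $\sigma_i$ or $\sigma_j$.

The rigid indices of a cable are consecutive. Indeed, suppose $x$ and $x'>x+1$ were rigid with no rigid index between them. Then $w$ would decrease along rows $i+1,\dots,i'$, although $w(i+1)=j+1<j'=w(i')$.

So we can cut each cable into at most three parts, each of one of two kinds. Either $w$ maps the part's rows to its columns by an increasing run, or $w$ decreases on its rows and $w^{-1}$ decreases on its columns. The at most $3s$ parts define a grid, and the entries of $w$ in each grid rectangle form a single run.

If $i$ and $j$ are grid lines, the sum in (2) is linear in $x$ on each part. Hence (2) remains valid when all three matrices are restricted to grid lines. The restricted $u^\Sigma$ and $v^\Sigma$ each have core size at most $3s$. By the cited theorem, $w$ has at most $12s$ runs.

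**Computing the runs.** We adapt Tiskin's recursion on the middle axis [19]. For a union $M$ of $s_M$ consecutive cables, let $R_M$ be the product of $u$ and $v$ restricted to the entries whose middle index is in $M$. After unused rows and columns are deleted, this is a product of two permutations. So $R_M$ matches $u^{-1}(M)$ with $v(M)$, and it has at most $12s_M+2s_M$ runs, the second term accounting for the deleted gaps.

For one cable, $R_M$ is a single run, which is increasing exactly when both input runs are. Otherwise, split the cables of $M$ into two halves and recursively compute their products $R_1$ and $R_2$. Splitting the minimum in (2) at the boundary gives

$$R_M^\Sigma(i,j)=\min\big\{R_1^\Sigma(i,j)+R_2^\Sigma(0,j),\ \ R_2^\Sigma(i,j)+R_1^\Sigma(i,N)\big\},$$

where $N$ is the order of $u$. The first expression minus the second is

$$\delta(i,j)=|\{(p,q)\in R_2:p\le i,\,q\le j\}|-|\{(p,q)\in R_1:p>i,\,q>j\}|,$$

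which is nondecreasing in both arguments.

Membership of $(p,q)$ in $R_M$ is determined by the values of $R_M^\Sigma$ on $\{p-1,p\}\times\{q-1,q\}$. There are three cases:

- If $\delta(p,q)\le0$, then $(p,q)\in R_M$ exactly when $(p,q)\in R_1$.
- If $\delta(p-1,q-1)\ge0$, then $(p,q)\in R_M$ exactly when $(p,q)\in R_2$.
- Otherwise $\delta(p-1,q-1)<0<\delta(p,q)$. By monotonicity, no two such pairs increase in both coordinates.

Thus we keep the entries given by the first two cases, and match the remaining rows to the remaining columns in decreasing order.

Distinct runs of $R_1$ and $R_2$ occupy disjoint rows and columns. Along one run, the contribution of all other runs to the relevant value of $\delta$ is constant, and is given by two dominance sums. The run's own contribution is linear. So the kept entries form a prefix or suffix of the run, found by arithmetic.

The remaining rows and columns form $O(s_M)$ intervals, which we match by prefix sums and sorting. Finally we join adjacent runs into maximal runs, which restores the bound $14s_M$. Each of the $O(\log s)$ levels takes $O(s\log^2s)$ work and $O(\log s)$ time. ∎

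### 5.2 Packed Products

We separate a permutation into local and global factors, using a form of the standard decomposition with respect to parabolic subgroups [5].

**Lemma 5.1.** *Let $\mathcal I$ and $\mathcal J$ partition the rows and columns of a permutation $u$ into intervals. Then $u=u_1\star\bar u\star u_2$, where $u_1$ preserves each interval of $\mathcal I$ and $u_2$ preserves each interval of $\mathcal J$. The factor $\bar u$ consists of one increasing run inside each rectangle $I\times J$ that contains entries of $u$.*

*Proof.* Order the entries of $u$ in four ways:

1. by row;
2. by $\mathcal I$-interval, then column;
3. by $\mathcal J$-interval, then $\mathcal I$-interval, then column;
4. by column.

Let $u_1$, $\bar u$ and $u_2$ carry each order to the next. The entries of one rectangle are consecutive and equally ordered in orders 2 and 3, so they form a run of $\bar u$.

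Two entries that share an $\mathcal I$-interval can be reversed only by $u_1$. Two that share only a $\mathcal J$-interval can be reversed only by $u_2$, and any other two only by $\bar u$. Hence the composition equals the $\star$-product. ∎

*Proof of Theorem 3.4(1).* Padding copies and transposes cells and adds diagonal cells, so it preserves sparsity and can be done with block routines. It therefore suffices to multiply two sparse permutations $u,v$ of order $3N$ and keep the cells in one corner.

Put $s=N\lambda/t=N/\lambda^4$. We may spend $O(\lambda^3)$ work on each item of a list of length $O(s)$, and may call a constant number of block routines. A permutation that preserves every block is called *local*, and is stored as a packed string of offsets.

**Step 1. Factoring the inputs.** Apply Lemma 5.1 with blocks as the intervals:

$$u=u_1\star\bar u\star u_2,\qquad v=v_1\star\bar v\star v_2 .$$

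Block routines compute the local factors from the row and column slices. Prefix sums on the cell lists give $\bar u$ and $\bar v$, which have one run per nonempty cell.

**Step 2. Factoring the middle.** Let $\mathcal I$ consist of the column intervals of these runs of $\bar u$, and $\mathcal J$ of the row intervals of these runs of $\bar v$. Both partitions refine the blocks. A block routine computes the local permutation $z=u_2\star v_1$ and its factorization $z=z_1\star\bar z\star z_2$ with respect to $\mathcal I$ and $\mathcal J$.

We claim that $\bar z$ has $O(s)$ runs. The intervals that come from exceptional cells of $u$ or $v$ have total length $O(s)$, so they are involved in $O(s)$ runs. Suppose a block has $d$ intervals of $\mathcal I$ and $d'$ intervals of $\mathcal J$ that come from regular cells. The number of runs between these intervals is at most

$$\min\{b,dd'\}\le\sqrt{b\,dd'}\le\sqrt b\,(d+d').$$

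Summed over all blocks, this is $O(\sqrt b\cdot N\lambda t/b)=O(s)$, because $b=t^4$.

**Step 3. Moving the local factors outward.** The permutation $z_1$ acts within the column intervals of the runs of $\bar u$. By (3), $\bar u\star z_1=z_1'\star\bar u$, where $z_1'$ acts in the same way on the row intervals of those runs. Each such interval lies in one block, so $z_1'$ is local.

If offsets are taken relative to the start of each interval, $z_1'$ is obtained from $z_1$ by rearranging $O(s)$ substrings. Similarly, $z_2\star\bar v=\bar v\star z_2'$. Therefore

$$u\star v=u_1\star z_1'\star(\bar u\star\bar z\star\bar v)\star z_2'\star v_2 .$$

**Step 4. Multiplying the global factors.** Compute $\bar w=\bar u\star\bar z\star\bar v$ by two applications of Lemma 3.3. This takes $O(s\lambda^3)=O(N/\lambda)$ work and $O(\lambda^2)$ time. Cut its $O(s)$ runs at block boundaries, which adds $O(N/b)$ runs. Group the runs by cell, and let a block routine expand them into packed form.

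**Step 5. Applying the local factors.** Multiplying on the left by $\sigma_i$, with $i$ and $i+1$ in one block, depends only on the relative order of two columns in that row slice. It does not change any cell size. Thus left multiplication by a local permutation is a block routine on row slices: replace the slice's order pattern by its product with the local factor, using Lemma 3.3. Right multiplication works likewise on column slices. Four such multiplications turn $\bar w$ into $u\star v$. ∎

### 5.3 Packed Inflation

*Proof of Theorem 3.4(2).* A block routine lists the offsets of the ones in each block of the bit vector. Concatenating these lists gives the offset of $\iota(p)$ for every $p$ in order. The list lengths give the at most $N/b$ places where the block of $\iota(p)$ changes. Cut the old blocks at these places into *segments*.

One pass over the row slices subdivides every cell by row segment and rewrites the row offsets. A second pass, over the column slices, does the same for columns. Every resulting nonempty piece lies in one cell of the inflated matrix.

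The preimage of a new block meets at most two old blocks, so a new cell receives at most four pieces. By Lemma 3.2, applied to the inflated matrix, there are $O(N/\lambda^4)$ pieces. Sort them by new cell, concatenate their strings, and add the arcs $(a,a)$ with one more block routine. ∎

## 6 Related Work

Shen et al. [16] gave a parallel LIS algorithm with $\tilde O(n)$ work and $\tilde O(k)$ span, and Gu et al. [11] reduced the work to $O(n\log k)$. Gu et al. asked for a work-efficient algorithm with sublinear or polylogarithmic span. Corollary 1.2 provides this for comparable keys, and Theorem 1.1 goes below that work bound for integer keys.

Range-LIS matrices, the recursion of Algorithm 1 and the merge rule in Sec. 5.1 are due to Tiskin [18, 19]. They were parallelized by Krusche and Tiskin [14], by Cao et al. [6], and, in the massively parallel model, by Koo [13]. Tracebacks like ours appear in [6, 10].

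Gawrychowski et al. [10] multiply Monge matrices in time near-linear in their dimensions and core size. The core of a range-LIS matrix can have linear size, so we exploit sparsity on a coarse grid instead. The exchange of tails in Lemma 3.2 is the usual proof of the Monge property, used here to count disjoint chains.

The $\sqrt{\log n}$ saving in wavelet tree construction is due to Babenko et al. [2] and Munro et al. [15], and Shun [17] gave parallel versions. Our proof of Lemma 4.4(1) combines their method with packed sorting in the style of Albers and Hagerup [1]. Kempa and Kociumaka [12] study a family of problems that share the $O(n\sqrt{\log n})$ bound.

## 7 Conclusion

We have shown that an LIS of $n$ keys from $[n]$ can be found in polylogarithmic span with $O(n+n\log k/\sqrt{\log n})$ work. This is optimal for $k\le2^{O(\sqrt{\log n})}$. The main open problem is to reach $O(n\log\log k)$ work for all $k$. By Theorem 1.3, sorting and building the wavelet tree are the only steps of our approach that cost more than $n(\log\log n)^{O(1)}$. It would also be interesting to reduce the span and to extend the bounds to weighted LIS.

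## Appendix A: Proof of Lemma 4.4

**Part 1.** Precompute lookup tables for strings of $\lambda/4$ bits, in $o(n)$ work and $O(\lambda)$ time. Using them, a packed list of $m$ records of $O(\tau)$ bits can be stably split on one bit, and that bit extracted into a bit vector, in $O(1+m\tau/\lambda)$ work and $O(\lambda)$ time.

To sort by a $\tau$-bit digit, cut the input into chunks of $2^\tau$ items. In each chunk, sort the pairs (digit, index in the chunk) by $\tau$ splits, using $O(2^\tau)$ work. Count each digit in each chunk. Prefix sums over these $O(m)$ counts, ordered by digit and then by chunk, give every item its destination. Longer keys are handled by radix sort.

For the wavelet tree, consider a node whose depth is a multiple of $\tau$. Pack the next $\tau$ bits of its values and split them recursively, which produces the bit vectors of the next $\tau$ levels. If further levels remain, stably sort the full values by these bits. This costs $O(m)$ work per $\tau$ levels, plus $O(1)$ per node.

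**Part 2.** Let $G=K^9$, and call $\lceil A_i/G\rceil$ the *high part* of $A_i$. Cut the positions into ranges of length $G$, and cut each range into $K^6$ groups of $K^3$ keys. The first $K^6$ primes are below $K^7$, and trial division finds them in $O(K^{11})$ work.

In the $j$-th group of each range, use Part 1 to sort stably by the high part modulo the $j$-th prime. A group is *bad* if two adjacent keys have equal residues but different high parts. Sort each bad group by (high part, position) using comparisons.

Every group is now a concatenation of *pieces*, one for each high part it contains. Sort all pieces by (high part, group) using comparisons, and concatenate them. Finally, use Part 1 to sort each of the $n/G$ classes of equal high part by the remaining $\log_2G$ bits, padding small classes to size $2^\tau$.

Suppose the LIS length is at most $K$. By Fact 2.1, at most $2Kn/G$ pairs (range, high part) occur. So the ranges with more than $K^2$ distinct high parts contain at most $2n/K$ keys.

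In any other range there are at most $K^4$ nonzero differences of high parts, each with at most $\lambda$ prime divisors. Such a range has at most $K^4\lambda\le K^5$ bad groups and at most $K^8$ pieces. Overall, at most $3n/K$ keys lie in bad groups, and there are at most $3n/K$ pieces.

We check each count before the corresponding comparison sort, and report a long LIS if it is exceeded. Otherwise those sorts cost $O(\lambda n/K)=O(n)$. The calls to Part 1 cost $O(n\log K/\tau)$.

**Part 3.** Break ties by decreasing position. If $K^3\ge n$, sort directly. Otherwise sort each range of $K^3$ consecutive positions.

Maintain a partition of the keys into *buckets* of consecutive values, starting with one bucket. A bucket is stored as the list of its nonempty intersections with the sorted ranges, which we again call pieces.

In each round, split every bucket with more than $K^3$ keys. The pivot is the median of its pieces' medians, weighted by piece size, and each piece is split by binary search. At least a quarter of the keys are at most the pivot, and at least a quarter are at least the pivot. So each side receives at least a fifth of the bucket. There are thus $O(\lambda)$ rounds and at most $5n/K^3$ buckets.

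If the LIS length is at most $K$, Fact 2.1 bounds the number of pieces by $6n/K^2$. We report a long LIS as soon as this bound is exceeded. A round takes $O(\lambda)$ time and $O(\lambda)$ work per piece, so all rounds together take $O(\lambda^2n/K^2)=O(n)$ work. Sorting each final bucket completes the algorithm in $O(n\log K)$ work. ∎
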